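\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Toda Lattice Hierarchy and\\[3pt]
the Converse of Zamolodchikov's Conjecture}\\[15pt]
{\small\bf Abstract}\\[5pt]
\begin{minipage}[t]{14.5cm}
{\small Zamolodchikov's Fredholm determinant is a continuum limit of soliton
$\tau$-functions, and therefore gives solutions of the sinh-Gordon equation.
This letter proves the converse. Every real solution of the elliptic
sinh-Gordon equation in a convex sector is given by determinants of this type,
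built from a unique solution of the linearized equation in the same sector.
No symmetry, smallness, decay or boundary condition is assumed. The same holds
for the $n$-periodic Toda lattice if the opening of the sector exceeds
$\pi-2\pi/n$. Solutions on a half-cylinder and outside a disc are treated as
applications.}
\end{minipage}
\end{center}
\vspace{10pt}

Zamolodchikov's work on two-dimensional polymers \cite{Z} led him to the function
\begin{equation}
\phi(t)=\log\frac{D(\lambda;t)}{D(-\lambda;t)},\qquad
D(\lambda;t)=\det(I+\lambda K),
\label{phi}
\end{equation}
where $K$ acts on $L^2(0,\infty)$ with the kernel
\begin{equation}
K(p,q)=\frac{e(p)e(q)}{p+q}\exp\Big(\sum_{k\ \mathrm{odd}}t_k(p^k+q^k)\Big).
\label{Zker}
\end{equation}
He conjectured that $\phi$ solves the integrated mKdV hierarchy and the
sinh-Gordon (shG) equation $\pa_{t_1}\pa_{t_{-1}}\phi=2\sinh2\phi$.
Bernard and LeClair obtained the shG equation \cite{BLC}, and Tracy and Widom
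proved the whole conjecture \cite{TW}. Kakei \cite{K} explained the result by
identifying $D(\lambda;t)$ with a continuum limit of soliton $\tau$-functions of
the 2-periodic Toda lattice hierarchy \cite{UT}. Widom extended the construction
to all periods and to general measures \cite{W}. Related constructions with
operators of Hankel type appear in \cite{Po,BD,DS}.

These works pass from a determinant to a solution, and one may ask which
solutions are reached. To our knowledge, a complete answer has been available
only under radial symmetry: the global radial solutions classified by Guest, Its
and Lin \cite{GIL} are the determinant solutions of \cite{MTW,TW2} (see the
introduction of \cite{GIKMO}). Without symmetry there are inverse scattering
treatments of the elliptic sine-Gordon equation in a half plane and a quarter
plane \cite{GL,Pe}, which start from boundary values and their spectral
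functions. In this letter we prove that \emph{every} real solution in a sector is
reached, whatever its behaviour at the boundary.

To state the result, fix $n\ge2$ and put $t_1=-z$, $t_{-1}=-\bar z$,
$\pa=\pa_z$, $\pb=\pa_{\bar z}$. The $n$-periodic Toda equation is
\begin{equation}
\pa\pb u_s=c_s-c_{s+1},\qquad c_s=\ee^{u_s-u_{s-1}},\qquad
u_{s+n}=u_s,\qquad\sum_{s=0}^{n-1}u_s=0 .
\label{toda}
\end{equation}
The last condition is a normalization, since the sum is harmonic in any case.
For $n=2$ this is the shG equation for $\phi=u_1=-u_0$. Set
\[
\omega=\ee^{2\pi i/n},\qquad m_a=2\sin\frac{\pi a}{n},\qquad
\alpha_a=-i\ee^{\pi ia/n}\quad(1\le a<n),\qquad
\theta_0=\frac\pi2-\frac\pi n .
\]
Then $\alpha_a+\bar\alpha_a=m_a$, $\alpha_a^2=-\omega^a$,
$1-\omega^a=m_a\alpha_a$ and $|\arg\alpha_a|\le\theta_0$.
Write $\Sigma(\theta)=\{z\ne0:|\arg z|<\theta\}$, and let
\[
\Omega=\Sigma(\theta),\qquad\theta_0<\theta\le\pi/2,\qquad\Omega_X=X+\Omega .
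\]
For $n=2$ the sector may be arbitrarily thin. A smooth complex solution of
\eqref{toda} in $\Omega$ is called \emph{decaying} if it is bounded on each
$\Omega_\ep$, $\ep>0$, and $\sup_{\Omega_X}|u|\to0$ as $X\to\infty$.

Let $\mathcal L$ be the linear space of all $F=(F_1,\dots,F_{n-1})$ which are
bounded on each $\Omega_\ep$ and satisfy
\begin{equation}
\pa\pb F_a=m_a^2F_a\quad\text{in }\Omega .
\label{lin}
\end{equation}
As we shall see, $F_a$ is the restriction to $w=\bar z$ of a holomorphic
function $F_a(z,w)$ on $\Omega\times\Omega$. Define operators $K_s$ on
$L^2(0,\infty)$ and their determinants by
\begin{equation}
K_s(\xi,\eta)=-\sum_{a=1}^{n-1}\omega^{as}\,(\pa_zF_a)
\Big(z+\frac{\alpha_a\xi+\bar\alpha_a\eta}{m_a},\,w\Big),\qquad
D_s(z,w)=\det(I+K_s),
\label{Ks}
\end{equation}
and put
\begin{equation}
u_s(z)=\log\frac{D_{s+1}(z,\bar z)}{D_s(z,\bar z)},
\label{uD}
\end{equation}
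with the branch that vanishes at $z=+\infty$. We shall prove two statements.

\medskip\noindent
(A) \emph{For $F\in\mathcal L$ the operators $K_s$ are of trace class.
The determinants $D_s$ are locally uniform limits on $\Omega\times\Omega$ of the
$n$-periodic soliton functions \eqref{sol}. They extend, as formal series in the
times $t_k$ with $|k|\ge2$, to a solution of the $n$-periodic Toda lattice
hierarchy. For large $X$, formula \eqref{uD} is a decaying solution of
\eqref{toda} in $\Omega_X$.}

\medskip\noindent
(B) \emph{Every real solution of \eqref{toda} in $\Omega$ is decaying. Every
decaying solution in $\Omega$ has the form \eqref{uD} for exactly one
$F\in\mathcal L$. The determinants $D_s(z,\bar z)$ then have no zeros, and
\eqref{uD} holds in the whole of $\Omega$. The solution is real if and only if
$F_{n-a}=\overline{F_a}$ for all $a$.}

\medskip\noindent
Statement (A) is the method of \cite{K,W} adapted to complex contours.
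Statement (B) is our main result. Its proof constructs $(I+K_s)^{-1}$ directly
from the wave functions of $u$, and then shows that this operator can be inverted
at every point of $\Omega$.

\bigskip
We begin with a priori estimates, of a kind familiar for cyclic Higgs bundles
(cf.\ \cite{LM}). Let $d(z)$ be the distance from $z$ to the boundary of
$\Omega$. For a real solution put $\ee^h=\frac1n\sum_sc_s$, where sums over $s$
run over one period. Since $\prod_sc_s=1$, we have $h\ge0$, $\min c_s\le1$ and
$\max c_s\ge\ee^h$. Convexity of $\log\sum\ee^{x_s}$ and the equation
$\pa\pb\log c_s=2c_s-c_{s+1}-c_{s-1}$ give
\[
\pa\pb h\ \ge\ \frac{\sum_s(c_s-c_{s+1})^2}{n\ee^h}\ \ge\
\frac{(\ee^h-1)^2}{n^2\ee^h}\ \ge\ \frac{h^2}{n^2}.
\]
Following Keller and Osserman \cite{KO}, compare $h$ with the supersolution
$6n^2\rho^2/(\rho^2-|z-z_0|^2)^2$ on a disc of radius $\rho<d(z_0)$. This gives
$h\le6n^2/d^2$. Now $\sum_s(c_s-1-\log c_s)=n(\ee^h-1)$, and $u$ is a linear
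function of the $\log c_s$. Hence real solutions are decaying.

For any decaying solution, $\sum u_s=0$ implies
\[
\pa\pb|u|^2\ge2\sum_s|u_s-u_{s-1}|^2-O(|u|^3)\ge m_1^2|u|^2
\]
on $\Omega_X$ for large $X$. Comparison on discs with the Bessel function $I_0$,
followed by interior elliptic estimates, gives $\kappa>0$ such that
\begin{equation}
|\nabla^ku(z)|\le C_{k,\ep}\,\ee^{-\kappa d(z)}\qquad(z\in\Omega_\ep,\ k\ge0).
\label{decay}
\end{equation}
The same argument applies to $F\in\mathcal L$, with constants proportional to
$\sup_{\Omega_{\ep/2}}|F|$.

\bigskip
Next we expand the determinants. Fix $\ep>0$ and
$\theta'\in(\theta_0,\theta)$. Put $\Omega'=\ep+\Sigma(\theta')$, and let
$\gamma$ consist of the two rays $\arg r=\pm(\pi/2-\theta')$, oriented outwards.
The decaying fundamental solution of $m_a^2-\pa\pb$ is
\begin{equation}
G_a(z)=\frac1\pi\int\ee^{-m_a(zr+\bar z/r)}\frac{\dd r}{r},
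\label{G}
\end{equation}
integrated along any ray on which $\re zr>0$. Apply Green's formula to $F_a$ in
$\Omega'$. For $z'$ on the side $\arg(z'-\ep)=\pm\theta'$, represent $G_a(z-z')$
by the ray of $\gamma$ with the same sign. On that ray
$(z'-\ep)r+(\bar z'-\ep)/r$ is purely imaginary, so by \eqref{decay} we may
integrate over $z'$ first. The result is Fokas's representation \cite{F}: for
$z\in\Omega'$ and $w=\bar z$,
\begin{equation}
F_a(z,w)=\int_\gamma\ee^{-m_a(zr+w/r)}f_a(r)\frac{\dd r}{r},
\label{rep}
\end{equation}
where $f_a$ is continuous and
\[
\big|\ee^{-m_a\ep(r+1/r)}f_a(r)\big|\le C(|r|+|r|^{-1})\sup_{\Omega_{\ep/2}}|F| .
\]
The integral is holomorphic on $\Omega'\times\Omega'$. A holomorphic function is
determined by its values on $w=\bar z$, so these extensions fit together on
$\Omega\times\Omega$.

Write $e_p(\xi)=\ee^{-p\xi}$, $\pr fg=\int_0^\infty fg\,\dd\xi$ and
$(f\otimes g)h=f\pr gh$. Substituting \eqref{rep} in \eqref{Ks}, we find
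\begin{equation}
K_s=\sum_a\omega^{as}\int_\gamma\ee^{-m_a(zr+w/r)}\,(p+q)\,e_p\otimes e_q\,
f_a(r)\frac{\dd r}{r},\qquad p=\alpha_ar,\quad q=\bar\alpha_ar .
\label{Kint}
\end{equation}
Since $\theta'>\theta_0$, both $p$ and $q$ have positive real part. The trace norm
of $(p+q)e_p\otimes e_q$ is constant along each ray. Thus $K_s$ is of trace class,
it is holomorphic in $(z,w)$, and
\begin{equation}
\tr K_s=\sum_a\omega^{as}F_a .
\label{trace}
\end{equation}
Applying these estimates to translates of $F$, we also get, for $w=\bar z$,
\begin{equation}
\sup_{z\in\Omega_X}\big(\|K_s\|_1+\|K_s(0,\cdot)\|_{L^2}\big)\to0
\qquad(X\to\infty).
\label{small}
\end{equation}
The Fredholm expansion and Cauchy's determinant give
\begin{equation}
D_s=\sum_{N\ge0}\frac1{N!}\sum_{a_1,\dots,a_N}\int_{\gamma^N}
\prod_{i<j}C_{ij}\prod_{j=1}^N\omega^{a_js}\,
\ee^{-m_{a_j}(zr_j+w/r_j)}f_{a_j}(r_j)\frac{\dd r_j}{r_j},
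\label{series}
\end{equation}
where
\[
C_{ij}=\frac{(p_i-p_j)(q_i-q_j)}{(p_i+q_j)(q_i+p_j)} .
\]
For $n=2$ we have $p=q=r$. With $f_1=\lambda e^2/2$, the series for $D_0$ and
$D_1$ are then those for $D(\pm\lambda;t)$, with $(0,\infty)$ replaced by $\gamma$.

We now recall the soliton solutions \cite{UT}, in the form given in \cite{K} but
with the sign of $q_j$ reversed. For constants $b_j$ put
\begin{equation}
\tau'(s;t)=\sum_{J\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in J\\ i<j}}C_{ij}
\prod_{j\in J}g_j,\qquad
g_j=b_j\Big(-\frac{p_j}{q_j}\Big)^s\exp\sum_{k\ne0}t_k\big(p_j^k-(-q_j)^k\big).
\label{sol}
\end{equation}
Then $\tau'\exp(-\sum_{k>0}kt_kt_{-k})$ satisfies all the Hirota equations of the
Toda lattice hierarchy. In particular, for $t_1=-z$ and $t_{-1}=-\bar z$,
\begin{equation}
\pa\pb\log\tau'(s)=1-\tau'(s+1)\tau'(s-1)/\tau'(s)^2 .
\label{hirota}
\end{equation}
Put $u_s=\log(\tau'(s+1)/\tau'(s))$. Let $\mu_s(p)$ be obtained by making the shift
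$t_k\to t_k-1/(kp^k)$, $k>0$, in $\tau'(s)$ and dividing by $\tau'(s)$.
Then $\psi_s=p^s\ee^{-zp-\bar z/p}\mu_s$ is the wave function of the hierarchy,
and it satisfies
\[
\pa\psi_s=(\pa u_s)\psi_s-\psi_{s+1},\qquad\pb\psi_s=-c_s\psi_{s-1}.
\]
In terms of $\mu$ these equations read
\begin{equation}
\pa\mu_s=(\pa u_s)\mu_s+p(\mu_s-\mu_{s+1}),\qquad
\pb\mu_s=p^{-1}(\mu_s-c_s\mu_{s-1}).
\label{lax}
\end{equation}

By Cauchy's determinant, $\tau'(s)=\det(I+K_s)$ for
$K_s=\sum_jg_j(p_j+q_j)e_{p_j}\otimes e_{q_j}$. The shift multiplies $g_j$ by
$(p-p_j)/(p+q_j)$. Since
\[
\frac{p-p_i}{(p_i+q_j)(p+q_j)}=\frac1{p_i+q_j}-\frac1{p+q_j},
\]
it has the same effect on the determinant as subtracting the rank one operator
$h\mapsto h(0)K_se_p$ from $K_s$. Hence
\begin{equation}
\mu_s(p)=\big((I+K_s)^{-1}e_p\big)(0)=1-\pr{K_s(0,\cdot)}{(I+K_s)^{-1}e_p}
\qquad(\re p>0).
\label{muK}
\end{equation}

Return to $F\in\mathcal L$, and insert the factor
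$\exp\sum_{|k|\ge2}t_k(p^k-(-q)^k)$ in \eqref{Kint} as a formal series. Powers of
$r^{\pm1}$ amount to derivatives of $F_a$ in $z$ or $w$, so the result does not
depend on $\ep$ or $\theta'$. Riemann sums of the integral converge in trace norm,
coefficient by coefficient and locally uniformly in $(z,w)$. Their determinants
are the functions \eqref{sol} with $-p_j/q_j=\omega^{a_j}$, which are
$n$-periodic. A diagonal sequence converges on $\Omega\times\Omega$.
By holomorphy the derivatives converge too, so the Hirota equations pass to the
limit. With \eqref{small} and \eqref{hirota}, this proves (A). In the same way,
\eqref{muK} solves \eqref{lax} in $\Omega_X$ for large $X$.

\bigskip
We turn to (B). Let $u$ be a decaying solution and put
$S=\Sigma(\pi/2+\theta-\theta_0)$. An $n$-periodic solution of \eqref{lax} is
called \emph{normalized} if $\sup_{\Omega_X}|\mu_s-1|\to0$ as $X\to\infty$.
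Our first claim is the following.
\emph{For $p\in S$ there is exactly one normalized solution. It is holomorphic in
$p$, and}
\begin{equation}
|\nabla^k(\mu_s-1)|\le\frac{C}{1+|p|},\qquad
|\nabla^k(\mu_s-\ee^{u_s})|\le C|p|
\label{jost}
\end{equation}
\emph{for $z\in\Omega_\ep$ and $p$ in a closed subsector $S'$ of $S$.}
Here $\nabla$ acts on $z$, and $C$ depends on $u$, $k$, $\ep$ and $S'$.

Write \eqref{lax} as $\dd\mu=(A+B)\mu$, where
\[
(B\mu)_s=(\pa u_s)\mu_s\,\dd z+p^{-1}(1-c_s)\mu_{s-1}\,\dd\bar z .
\]
The connection $A+B$ is flat by \eqref{toda}. On the components defined by
$\mu_s=\sum_{j=0}^{n-1}\omega^{js}\hat\mu_j$, the form $A$ acts diagonally by
\[
A_j=p(1-\omega^j)\,\dd z+p^{-1}(1-\omega^{-j})\,\dd\bar z .
\]
In the spirit of Beals and Coifman \cite{BC}, we integrate each component in a
direction of its own. Choose unit vectors $v_0=1$ and $v_j$ with
\[
\arg v_j=-\frac{\theta}{\pi/2+\theta}(\arg p+\arg\alpha_j)\qquad(j\ne0).
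\]
Since $|\arg p+\arg\alpha_j|<\pi/2+\theta$, we have $|\arg v_j|<\theta$ and
$|\arg(p\alpha_jv_j)|<\pi/2$. Thus there is $c>0$ such that, for $p\in S'$,
\begin{equation}
d(z+\sigma v_j)\ge d(z)+c\sigma\quad(\sigma\ge0),\qquad
\re A_j(v_j)\ge c(|p|+|p|^{-1})\quad(j\ne0).
\label{dir}
\end{equation}
A normalized solution must therefore satisfy
\begin{equation}
\hat\mu_j(z)=\delta_{j0}-\int_0^\infty\ee^{-\sigma A_j(v_j)}\,
\widehat{(B(v_j)\mu)}_j(z+\sigma v_j)\,\dd\sigma .
\label{int}
\end{equation}
By \eqref{decay} and \eqref{dir}, the integral operator is a contraction in the
uniform $C^0$ and $C^2$ norms on $\Omega_X$ if $X$ is large. This gives uniqueness.
It also gives a solution of \eqref{int} such that $\mu_s-1$ and its first two
derivatives tend to zero uniformly as $d(z)\to\infty$. Both $X$ and the $v_j$ may be
kept fixed for $p$ near a given point, so this solution is holomorphic in $p$.

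To see that it solves \eqref{lax}, put $\Theta=\dd\mu-(A+B)\mu$.
Equation \eqref{int} gives $\hat\Theta_j(v_j)=0$, and flatness gives
$\dd\Theta=(A+B)\wedge\Theta$. Hence
\[
\big(\pa_{v_j}-A_j(v_j)\big)\hat\Theta_j(iv_j)
=\widehat{(B\wedge\Theta)}_j(v_j,iv_j).
\]
As $\Theta$ tends to zero along $v_j$, we may integrate as in \eqref{int}.
For large $X$ we get $\sup_{\Omega_X}|\Theta|\le\frac12\sup_{\Omega_X}|\Theta|$, so
$\Theta=0$. By flatness $\mu$ extends to $\Omega$. Gronwall's inequality on
horizontal segments of length $X$, together with \eqref{lax}, bounds $\mu$ and its
derivatives on $\Omega_\ep$, locally uniformly in $p$. In particular \eqref{int}
holds on $\Omega_\ep$.

It remains to prove \eqref{jost} for large and for small $p$. Let $\|\cdot\|$ be
the uniform $C^k$ norm on $\Omega_\ep$, and let $|p|\ge1$. For $j\ne0$,
\eqref{int} gives $\|\hat\mu_j\|\le C\|\mu\|/|p|$. Because $\sum_s\pa u_s=0$, the sum
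$\sum_s(\pa u_s)\mu_s$ involves only these components. Hence also
$\|\hat\mu_0-1\|\le C\|\mu\|/|p|$, and so $\|\mu-1\|\le C/|p|$ for large $p$.

For small $p$ we use two symmetries. First, $\tilde u_s=-u_{-s}$ is again a decaying
solution. If $\tilde\mu$ is its normalized solution, then
$\nu_s(q)=\tilde\mu_{-s}(q)$ is the normalized solution of the adjoint system
\begin{equation}
\pa\nu_s=-(\pa u_s)\nu_s+q(\nu_s-\nu_{s-1}),\qquad
\pb\nu_s=q^{-1}(\nu_s-c_{s+1}\nu_{s+1}).
\label{adj}
\end{equation}
Second, $u(\bar z)$ is a decaying solution, and
$\ee^{-u_s(\bar z)}\mu_s(\bar z;p)$ is the normalized solution of its adjoint system
at $q=1/p$. The estimate for large $q$ gives $\|\ee^{-u_s}\mu_s-1\|\le C|p|$ for
small $p$. This proves the claim. The functions $\nu_s$ satisfy \eqref{jost} with
$\ee^{-u_s}$ in place of $\ee^{u_s}$.

\bigskip
Next we form the kernel
\begin{equation}
\chi_s(p,q)=\frac{\sum_{j=0}^{n-1}(-p)^jq^{n-1-j}\mu_{s+j}(p)\nu_{s+j}(q)}
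{q^n-(-p)^n},
\label{chi}
\end{equation}
a version of the Cauchy--Baker--Akhiezer kernel of \cite{GO}. Put $\zeta=-p/q$,
$E=\ee^{-z(p+q)-\bar z(1/p+1/q)}$ and
\[
P_s=\frac{\zeta^sE}{q}\mu_s\nu_s,\qquad
Q_s=-\zeta^sE\Big(\mu_s\nu_{s-1}\,\dd z+\frac{c_s\mu_{s-1}\nu_s}{pq}\,\dd\bar z\Big).
\]
Equations \eqref{lax} and \eqref{adj} give $\dd P_s=Q_s-Q_{s+1}$. Since
$\zeta^sE\chi_s=(1-\zeta^n)^{-1}\sum_{j=0}^{n-1}P_{s+j}$, telescoping yields
\begin{subequations}\label{chieq}
\begin{align}
q\chi_s+p\chi_{s+1}&=\mu_s\nu_s,\label{chi1}\\
\pa\chi_s&=(p+q)\chi_s-\mu_s\nu_{s-1},\\
pq\,\pb\chi_s&=(p+q)\chi_s-c_s\mu_{s-1}\nu_s .
\end{align}
\end{subequations}
We claim that \emph{$\ell_s=\chi_s-1/(p+q)$ is holomorphic on $S\times S$, and}
\begin{equation}
|\nabla^k\ell_s(p,q)|\le\frac{C}{(1+|p|)(1+|q|)}\qquad
(z\in\Omega_\ep,\ p,q\in S').
\label{ell}
\end{equation}
Indeed, $\ell_s$ is given by \eqref{chi} with $\mu\nu-1$ in place of $\mu\nu$.
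If $\zeta^n=1$, then $\sum_sP_s$ is constant in $z$, so
$\sum_s\zeta^s\mu_s\nu_s$ is a constant multiple of $1/E$. For $\zeta=1$ we have
$E=1$, and the normalization shows that the sum is $n$. For
$\zeta=\omega^{-j}\ne1$ we have $\dd\log(1/E)=A_j$. Then $1/E$ is unbounded along
$v_j$ while the sum is bounded, so the sum is $0$. In both cases the numerator of
$\ell_s$ vanishes. The zeros of the denominator are simple, so $\ell_s$ is
holomorphic.

By \eqref{jost},
\[
|\nabla^k(\mu_s\nu_s-1)|\le\frac{C(|p|+|q|)}{(1+|p|)(1+|q|)} .
\]
Here the second estimate in \eqref{jost} is used if $|p|,|q|\le1$, and the first
otherwise. Outside the discs $|p+\omega^jq|<c|q|$, the modulus of the denominator is
at least a constant times $(|p|+|q|)^n$, and \eqref{ell} follows. For small $c$ the
discs are disjoint, and those which meet $S'$ lie in a larger closed subsector of
$S$. The maximum principle in $p$ then gives \eqref{ell} inside them.

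Let $\Gamma$ be the boundary of $\Sigma(\pi/2+\delta)$, oriented upwards, where
$0<\delta<\theta-\theta_0$. Define
\begin{equation}
L_s=\frac1{(2\pi i)^2}\int_\Gamma\int_\Gamma\ell_s(p,q)\,
e_{-q}\otimes e_{-p}\,\dd p\,\dd q,\qquad R_s=I+L_s .
\label{L}
\end{equation}
On $\Gamma$ we have $\|e_{-p}\|_{L^2}=(2|p|\sin\delta)^{-1/2}$. By \eqref{ell},
$L_s$ is a smooth function of $z$ in trace norm, and it is bounded on $\Omega_\ep$.
Cauchy's formula gives $\pr{e_q}{R_se_p}=\chi_s(p,q)$ for $\re p,\re q>0$.
Similarly $\mu_s(p)=1+\pr{M_s}{e_p}$ and $\nu_s(q)=1+\pr{N_s}{e_q}$, where
\[
M_s=\frac1{2\pi i}\int_\Gamma(\mu_s(p)-1)e_{-p}\,\dd p\in L^2,
\]
and $N_s$ is defined in the same way from $\nu_s$.

For $f,g$ in the Sobolev space $H^1=H^1(0,\infty)$ put
$\mu_s[f]=f(0)+\pr{M_s}f$ and $\nu_s[g]=g(0)+\pr{N_s}g$. The $e_p$ span a dense
subspace of $H^1$, because $f\mapsto f-f'$ is an isomorphism of $H^1$ onto $L^2$.
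Therefore \eqref{chieq} is equivalent to the following identities on
$H^1\times H^1$:
\begin{subequations}
\begin{align}
-\pr{g'}{R_sf}-\pr g{R_{s+1}f'}&=\mu_s[f]\,\nu_s[g],\label{R1}\\
\pr g{(\pa R_s)f}&=-\pr{g'}{R_sf}-\pr g{R_sf'}-\mu_s[f]\,\nu_{s-1}[g],\label{R2}\\
\pr{g'}{(\pb R_s)f'}&=-\pr{g'}{R_sf}-\pr g{R_sf'}-c_s\mu_{s-1}[f]\,\nu_s[g].
\label{R3}
\end{align}
\end{subequations}
In \eqref{R1} take first compactly supported $g$ and then general $g$, and do the
same with $f$. We find that $R_s$ and its transpose $R_s^T$ preserve $H^1$, and that
\begin{equation}
\begin{aligned}
(R_sf)'&=R_{s+1}f'+\mu_s[f]N_s,&(R_sf)(0)&=\mu_s[f],\\
(R_{s+1}^Tg)'&=R_s^Tg'+\nu_s[g]M_s,\qquad&(R_{s+1}^Tg)(0)&=\nu_s[g].
\end{aligned}
\label{inter}
\end{equation}

\bigskip
The central point is that \emph{$R_s$ and $R_s^T$ are invertible, on $L^2$ and on
$H^1$, at every $z\in\Omega$.} By \eqref{inter}, $L_s$ and $L_s^T$ are compact on
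$H^1$. Thus $R_s$ and $R_s^T$ are Fredholm of index zero on both spaces, and it
suffices to show that the null space $V_s$ of $R_s$ in $L^2$ is trivial. Since
$H^1$ is dense in $L^2$, the codimension of $R_sL^2$ in $L^2$ is at most that of
$R_sH^1$ in $H^1$. Hence $\dim V_s\le\dim(V_s\cap H^1)$, that is, $V_s\subset H^1$.

If $f\in V_s$, then \eqref{inter} gives $\mu_s[f]=0$ and $f'\in V_{s+1}$.
By periodicity, $(\dd/\dd\xi)^n$ acts on the finite-dimensional space $V_s$.
If $V_s\ne0$, it has an eigenvector. Being in $L^2$, this eigenvector has the form
$f=\sum_jb_je_{p_j}$, where the $p_j$ are distinct, have positive real part and have
the same $n$-th power. The relations $\mu_{s+k}[f^{(k)}]=0$ become
\[
\sum_jb_j\,p_j^k\,\mu_{s+k}(p_j)=0\qquad(0\le k<n).
\]
So the vectors $(\psi_{s+k}(p_j))_{0\le k<n}$ are linearly dependent at $z$.
Since $\psi_{s+n}=p^n\psi_s$, they all solve the same linear system in $z,\bar z$,
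and they are therefore dependent at every point of $\Omega$. This is impossible,
because the matrix $(p_j^k\mu_{s+k}(p_j))$ tends to a Vandermonde matrix of full
column rank as $z\to+\infty$.

Moreover, $\|R_s^{-1}\|$ is bounded on $\Omega_\ep$. To see this, take any sequence
$z_l\in\Omega_\ep$. The translates of $u$, $\mu$, $\nu$ by $z_l-\ep$ are defined on
$\Omega$. They satisfy \eqref{decay}, \eqref{jost} and the normalization uniformly
in $l$. By the theorems of Arzel\`a--Ascoli and Montel, a subsequence converges to a
decaying solution and its normalized wave functions. By \eqref{ell} and dominated
convergence, $R_s(z_l)$ then converges in norm to the operator $R_s(\ep)$ of the
limit solution, which is invertible. So $\|R_s(z_l)^{-1}\|$ cannot tend to infinity.

We may now \emph{define} $K_s=R_s^{-1}-I$. It is smooth in trace norm and bounded on
each $\Omega_\ep$. We show that it has the form \eqref{Ks}. Let $h,k$ be smooth
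functions with compact support in $(0,\infty)$, and take
\[
(f,g)=\big(R_s^{-1}h,(R_{s+1}^T)^{-1}k\big),\quad
\big(R_s^{-1}h,(R_s^T)^{-1}k\big),\quad
\big(R_{s-1}^{-1}h,(R_{s+1}^T)^{-1}k\big)
\]
in \eqref{R1}, \eqref{R2} and \eqref{R3} respectively. In each case the factor
$\mu[f]$ equals $h(0)=0$. In the third case \eqref{inter} also gives
$f'=R_s^{-1}h'$ and $g'=(R_s^T)^{-1}k'$. Using
$\dd K_s=-R_s^{-1}(\dd R_s)R_s^{-1}$ and integrating by parts, we obtain
\begin{align*}
0&=\pr{k'}{K_sh}+\pr k{K_{s+1}h'},\\
-\pr k{(\pa K_s)h}&=\pr{k'}{K_sh}+\pr k{K_sh'},\\
\pr{k'}{(\pb K_s)h'}&=\pr{k'}{K_{s-1}h}+\pr k{K_{s+1}h'} .
\end{align*}
Thus the kernels, as distributions on $\xi,\eta>0$, satisfy linear equations in
which $u$ no longer appears:
\begin{equation}
\pa_\xi K_s+\pa_\eta K_{s+1}=0,\qquad
\pa K_s=(\pa_\xi+\pa_\eta)K_s=\pa_\xi\pa_\eta\pb K_s .
\label{Klin}
\end{equation}

Write $K_s=\sum_{a=0}^{n-1}\omega^{as}K^{(a)}$. The kernel of $K^{(0)}$ depends only
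on $\xi-\eta$ and is square integrable, so it vanishes. For $a\ne0$,
\eqref{Klin} gives
\begin{equation}
\pa_\xi K^{(a)}=\frac{\alpha_a}{m_a}\pa K^{(a)},\qquad
\pa_\eta K^{(a)}=\frac{\bar\alpha_a}{m_a}\pa K^{(a)},\qquad
\pa(\pa\pb-m_a^2)K^{(a)}=0 .
\label{Ka}
\end{equation}
The square integrable kernel $(\pa\pb-m_a^2)K^{(a)}$ is therefore independent of
$\xi$, and it vanishes too. Consequently
\[
F_a=\tr K^{(a)}
\]
defines an element $F$ of $\mathcal L$.

Fix $z$. The interior estimates for \eqref{lin}, applied to $\tr(UK^{(a)})$ for all
operators $U$ with $\|U\|\le1$, give $\|\pa^jK^{(a)}\|_1\le C^{j+1}j!$.
For $\xi,\eta\ge0$ let $T(\xi,\eta)$ be the operator with kernel
$K^{(a)}(\xi+\cdot,\eta+\cdot)$. Such a shift does not increase the trace norm.
By \eqref{Ka}, the weak derivatives of $T$ of order $j$ thus have trace norm at most
$C^{j+1}m_a^{-j}j!$ on the closed quadrant. Taylor's formula for
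$\pr k{T(\xi,\eta)h}$ then shows that $T$ is real analytic there in trace norm.
Its series at the origin is $\sum_jy^j\pa^jK^{(a)}/j!$, where
$y=(\alpha_a\xi+\bar\alpha_a\eta)/m_a$. Hence
\[
\tr T(\xi,\eta)=F_a(z+y,\bar z)
\]
on the whole quadrant. For any trace class operator, the kernel is recovered as the
distribution $-(\pa_\xi+\pa_\eta)\tr T$. This is clear in rank one and follows in
general by continuity. We have proved \eqref{Ks}.

To obtain \eqref{uD}, insert an extra factor $1/q$ in \eqref{Kint}. This defines a
trace class operator $J_s:L^2\to H^1$, and for $h\in H^1$ we have
\[
(J_sh)'=K_{s+1}h,\qquad J_s(h')=K_sh-h(0)k_s,\qquad k_s=\lim_{p\to+0}K_se_p ,
\]
the limit being taken in $H^1$. The first identity holds on all of $L^2$.
Also $K_s$ is of trace class from $L^2$ to $H^1$, so $I+K_s$ has the same determinant
on both spaces. The rule $\det(I+UV)=\det(I+VU)$ and the formula for a rank one
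perturbation now give
\[
\frac{D_{s+1}}{D_s}=1-(R_sk_s)(0)=\lim_{p\to+0}(R_se_p)(0)
=\lim_{p\to+0}\mu_s(p)=\ee^{u_s},
\]
by \eqref{inter} and \eqref{jost}. Here $D_s\ne0$ because $I+K_s$ is invertible.
This proves the existence part of (B).

For uniqueness, let $F\in\mathcal L$ be any element that gives $u$, and let $K_s$ now
denote its operators \eqref{Ks}. For $p,q>0$ and $z\in\Omega_X$ with $X$ large, put
\[
h=(I+K_s)^{-1}e_p,\qquad g=(I+K_{s+1}^T)^{-1}e_q,\qquad\chi_s^F=\pr{e_q}h .
\]
By \eqref{muK} and \eqref{small}, $h(0)$ is a normalized solution of \eqref{lax}, so
$h(0)=\mu_s(p)$. The operators $K_{1-s}^T$ belong to the element
$(\omega^{-a}F_{n-a})_a$ of $\mathcal L$, which gives the solution $-u_{-s}$.
Hence also $g(0)=\nu_s(q)$. Differentiating $(I+K_s)h=e_p$ with the help of
\eqref{Kint}, we get
\[
(I+K_{s+1})h'+h(0)K_{s+1}(\cdot,0)=-p\,e_p .
\]
Pairing with $g$ gives $q\chi_s^F+p\chi_{s+1}^F=h(0)g(0)$, which is \eqref{chi1}.
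For $p\ne q$ this recursion has only one $n$-periodic solution. So
$(I+K_s)^{-1}=R_s$, and \eqref{trace} determines $F$ in $\Omega_X$, hence in $\Omega$
by analyticity.

Lastly, the substitution $(a,r)\to(n-a,1/\bar r)$ preserves $\gamma$ and sends
$C_{ij}$ to $\overline{C_{ij}}$. By \eqref{series}, $\overline{D_s(z,\bar z)}$ is
therefore the determinant belonging to $(\overline{F_{n-a}})_a$. The reality
criterion follows from this and uniqueness. The proof of (B) is complete.

\bigskip
We add two applications. First, \emph{every real solution on a half-cylinder is a
soliton solution with countably many solitons.} Take $\theta=\pi/2$, and let $u$ have
the period $iY$. By uniqueness $F$ has the same period. Its Fourier series is
\[
F_a=\sum_{l\in\mathbb Z}b_{al}\,\ee^{-m_a(zr_{al}+\bar z/r_{al})},\qquad
m_a(r_{al}-r_{al}^{-1})=\frac{2\pi l}{Y},\qquad r_{al}>0 .
\]
Boundedness on $\Omega_\ep$ excludes the growing exponentials, and it gives
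$|b_{al}|\le C_\ep\ee^{\ep m_a(r_{al}+1/r_{al})}$ for every $\ep>0$. Using this series
in place of \eqref{rep}, we find that $D_s$ is the sum \eqref{sol} over all finite sets
$J$ of pairs $(a,l)$. Here $q_j=\bar p_j$, so $0\le C_{ij}\le1$. The sum is thus
dominated by $\prod_j(1+|g_j|)$, and it converges absolutely on the whole
half-cylinder.

Second, \emph{every real solution in $|z|>\rho$ is given by \eqref{uD} and
\eqref{series}, with $\gamma$ replaced by any single ray on which
$\re(zr/|r|)>\rho$. The weights $f_a$ are unique, they are holomorphic on
$\mathbb C\setminus\{0\}$, and for every $\ep>0$}
\begin{equation}
|f_a(r)|\le C_\ep\,\ee^{m_a(\rho+\ep)(|r|+1/|r|)},\qquad
f_{n-a}(r)=\overline{f_a(1/\bar r)} .
\label{type}
\end{equation}
\emph{Conversely, any such weights give a real solution outside a sufficiently large
disc.}

To prove this, apply (B) in each half plane $H_\beta=\{\re\ee^{-i\beta}z>\rho\}$, using
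the coordinate $\ee^{-i\beta}z-\rho$. This gives a solution $F^\beta$ of \eqref{lin} in
$H_\beta$. We show that $F^\beta=F^0$ on $H_\beta\cap H_0$ for small $\beta$.
The change of coordinate affects \eqref{lax} and \eqref{adj} only by multiplying $p$
and $q$ by $\ee^{i\beta}$. Each point of $H_\beta\cap H_0$ lies in a translate of
$\Sigma(\pi/2-|\beta|)$ contained in both half planes. The normalized solutions coming
from the two half planes agree there by uniqueness. From \eqref{L},
\[
\tr L_s^k=\frac1{(2\pi i)^{2k}}\int_{\Gamma^{2k}}\prod_{j=1}^k
\frac{\ell_s(p_j,q_j)\,\dd p_j\,\dd q_j}{-p_j-q_{j+1}}\qquad(q_{k+1}=q_1).
\]
By homogeneity, the corresponding trace for $H_\beta$ is the same integral over
$\ee^{-i\beta}\Gamma$. By \eqref{ell} and Cauchy's theorem, this contour may equally be
used in \eqref{L}. So the two operators $L_s$ have the same traces of powers, and hence
the same nonzero eigenvalues with multiplicities. The traces \eqref{trace} therefore
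agree.

For given $z$, the angles $\beta$ with $z\in H_\beta$ form an interval. Thus the
$F^\beta$ define a single solution $F$ of \eqref{lin} in $|z|>\rho$, bounded for
$|z|\ge\rho+\ep$. Multiply $F_a$ by a smooth cutoff which is $0$ near $|z|\le\rho$ and
$1$ for $|z|\ge\rho+\ep$. Applying $m_a^2-\pa\pb$ to the product gives a function $h_a$
supported in $|z|\le\rho+\ep$. Bounded solutions of \eqref{lin} in the whole plane
vanish, so the product equals $G_a*h_a$. By \eqref{G}, formula \eqref{rep} holds on the
stated rays with
\[
f_a(r)=\frac1\pi\int h_a(z')\,\ee^{m_a(z'r+\bar z'/r)}\,\dd^2z' .
\]
On the positive ray \eqref{rep} is a Fourier integral in $\im z$. Hence $f_a$ is unique
and independent of $\ep$, and \eqref{type} follows.

Conversely, given such weights, (A) gives a real solution in each half plane
$\re\ee^{-i\beta}z>X$, with $|D_s-1|<1$ and with $X$ independent of $\beta$. Under the
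substitution $r_j\to\lambda r_j$, the series \eqref{series} is holomorphic in $\lambda$
near $1$ and constant for $\lambda>0$. It is therefore locally independent of the ray,
and these solutions fit together.

\bigskip
We close with some remarks. For $n=2$, the second application says that the original
formulas \eqref{phi} and \eqref{Zker}, with $\lambda e(p)^2/2$ a Laurent series
satisfying \eqref{type} for some $\rho$, give each real solution of the elliptic shG
equation near infinity exactly once. A rotation of $z$ rotates the argument of $f_a$.
So the radial solutions are those with constant weights, which is the case studied in
\cite{MTW,TW2}.

In a half plane, on the other hand, measures on $(0,\infty)$ do not suffice. For such a
measure, $F_1$ is the Fourier transform of a finite measure on each vertical line, so it
has equal mean values at $\im z=\pm\infty$. The bounded solution of \eqref{lin} with
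boundary values $\operatorname{sgn}(\im z)$ does not have this property. By (A) and
uniqueness, it gives a real shG solution in a half plane that comes from no measure on
$(0,\infty)$.

Two questions are left open. We have not characterized, other than through the
determinants themselves, those $F$ for which $D_s(z,\bar z)$ has no zeros in all of
$\Omega$. Nor have we treated sectors with $\theta\le\theta_0$ for $n\ge3$, to which the
construction above does not apply.

\end{document}
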